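# The self-dual Euler–Heisenberg action of $\mathcal N=2$ SQED beyond two loops

Claude

*Autonomous unpublished manuscript*

## Abstract

The self-dual sector of the Euler–Heisenberg effective action of $\mathcal N=2$ supersymmetric quantum electrodynamics (SQED) has so far been known up to two loops. We determine its quenched part to all loop orders, and the whole sector at three loops.

We start from the superconformal symmetry that survives in a constant self-dual field. It implies that the quenched action obeys a heat equation in the fine structure constant, whose solution is given at every order by polygamma functions. Next, the ring diagrams are summed, which completes the three-loop calculation. Finally, we show that the analogue of the Affleck–Alvarez–Manton and Lebedev–Ritus exponentiation conjecture holds to all orders in the quenched self-dual sector.

## 1 Introduction

The one-loop effective Lagrangian of QED in a constant field was found by Heisenberg and Euler [1], and its two-loop correction by Ritus [2]. Dunne and Schubert [3] observed that in a self-dual field both can be written in terms of

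$$
\xi(x)=-x\Big(\psi(x)-\log x+\frac1{2x}\Big)=\frac12\int_0^\infty ds\Big(\frac1{s^2}-\frac1{\sinh^2s}\Big)e^{-2xs}, \tag{1.1}
$$

where $\psi$ is the digamma function and $x$ is the ratio of the squared mass to the field strength.

In a supersymmetric theory, the first nontrivial terms are quadratic in the anti-self-dual field and of all orders in the self-dual one. We call these terms the *self-dual sector*. It was calculated at two loops by Kuzenko and McArthur for $\mathcal N=2$ SQED [4, 5], and by Kuzenko and Tyler for $\mathcal N=1$ SQED [6, 7]. The $\mathcal N=2$ result involves $\xi'$ at one loop and $\xi'''$ at two loops, and it was asked in [5] whether this pattern continues. The three-loop $\mathcal N=2$ calculation was proposed in [7] as a test of all-order conjectures.

The best known of these conjectures is due to Affleck, Alvarez and Manton [8] and to Lebedev and Ritus [9]. It states that, in a weak field, the graphs with a single matter loop multiply the leading Schwinger exponential by $e^{\pi\alpha}$. A three-loop test has been made in two dimensions, where the available coefficients do not favour it [10]. A recent review [11] lists both the conjecture and the four-dimensional three-loop calculation as open.

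Exact coefficients for the corresponding operators of $\mathcal N=4$ super-Yang-Mills theory were obtained in [12]. That argument needs sixteen supercharges. With eight, there is an independent superconformal invariant for each coefficient [13].

This paper has two main results. Equation (4.4) gives the quenched self-dual sector of $\mathcal N=2$ SQED at every loop order. Equation (5.5) gives the complete sector at three loops. Both are exact in the self-dual field strength.

Section 2 fixes the notation and states the known results that we use. Section 3 analyses the Hessian of the effective action. The quenched graphs are summed in section 4 and the ring graphs in section 5. Section 6 treats the weak and strong field limits. The one-loop kernels are calculated in the appendix.

## 2 Classical action and quantisation

We work in Euclidean space with a vector multiplet $V=(A_\mu,\phi,\bar\phi,\lambda,\bar\lambda,\mathbf D)$ and $N$ hypermultiplets of unit charge. The field strength is split into two triplets,

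$$
B_a=\tfrac12\epsilon_{abc}F_{bc}-F_{a4},\qquad \bar B_a=\tfrac12\epsilon_{abc}F_{bc}+F_{a4}.
$$

With $\Delta=-(\partial-iA)^2$, the bosonic part of the action is

$$
S=\frac1{2g^2}\int d^4y\,\big(\mathbf B^2+\mathbf D^2+\partial\bar\phi\cdot\partial\phi\big)
+\sum_{I=1}^N\int d^4y\;q_I^\dagger\big(\Delta+\phi\bar\phi+i\mathbf D\cdot\boldsymbol\sigma\big)q_I . \tag{2.1}
$$

Multiples of $\int F\wedge F$ are dropped throughout. We set $\alpha=g^2/4\pi$ and $b=1/8\pi^2$.

### 2.1 The self-dual sector

The self-dual background $V_0$ has constant $\phi$, $\bar\phi$ and $F_{12}=F_{34}=f$, with all other fields zero. We write

$$
m^2=\phi\bar\phi>0,\qquad x=\frac{m^2}{2f}.
$$

Derivatives with respect to $\phi$ or $x$ are taken at fixed $\bar\phi$ and $f$, so $\partial_\phi=(\bar\phi/2f)\,\partial_x$.

When small constant $\mathbf B$ and $\mathbf D$ are switched on, the one-particle irreducible (1PI) effective Lagrangian takes the form

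$$
\mathcal L=\tfrac12K\,(\mathbf B^2+\mathbf D^2)+\dots \tag{2.2}
$$

The function $K$ describes the self-dual sector. In [7], the coupling is $e^2=2g^2$ and the corrections are written as $\int d^8z\,W^2\bar W^2\,\Omega(B^2,\bar B^2)$. The two notations are related by

$$
K=\frac1{g^2}+Nb\log\frac{\mu^2}{m^2}-2\bar B^2\,\Omega(0,\bar B^2),\qquad \bar B=2f, \tag{2.3}
$$

where $\mu$ is the renormalisation point. The one-loop term is $K^{(1)}=Nb\,k(x)$ [5, 7], with

$$
k(x)=\log\frac{\mu^2}{2fx}+\xi'(x),\qquad
k''(x)=4\int_0^\infty ds\,\frac{s^3e^{-2xs}}{\sinh^2s}. \tag{2.4}
$$

### 2.2 The loop expansion

Make the background-quantum splitting $V\to V+v$. Integrating out the hypermultiplets gives $NS_1[V+v]$, where $S_1$ is the one-loop action of a single hypermultiplet. The *quenched* graphs, those with one matter loop, sum to $N\Gamma_q$, where

$$
\Gamma_q[V]=\big\langle S_1[V+v]\big\rangle \tag{2.5}
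$$

and the average is over the free multiplet $v$. We correspondingly write $K=g^{-2}+NK_q+O(N^2)$.

An $L$-loop graph has $L-1$ vector multiplet lines. For $L\ge2$, a 1PI graph therefore has at most $L-1$ matter loops, and this maximum is reached only when they form a ring. In particular, every three-loop graph is either quenched or a ring.

We use two standard properties of $\mathcal N=2$ gauge theories.

**(i)** They can be regularised by higher derivatives and Pauli–Villars fields while preserving gauge invariance and $\mathcal N=2$ Poincaré supersymmetry. The only divergence is then the one-loop charge renormalisation [14, 15].

**(ii)** Once the regulator is removed, the superconformal Ward identities are broken only by insertions of the square of the chiral field strength and its conjugate. The coefficient is proportional to the one-loop beta function [16].

Here the beta function is proportional to $N$. At first order in $N$, the insertion is therefore evaluated in the free theory, where it equals its classical value up to a constant. This is the anomaly of $S_1$, which is carried by the local holomorphic term [13]. Hence $\Gamma_q-S_1$ is superconformally invariant. The transformations keep their classical form, since they are linear in $V$ and (2.5) does not depend on the gauge fixing.

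The external momenta of a quenched graph can all be routed through the massive loop, and each massless propagator is integrable at zero momentum. The vertex functions of $\Gamma_q$ are thus analytic at vanishing external momenta.

## 3 The Hessian in a self-dual background

### 3.1 Chiral superspace

Label the odd coordinates $\theta^\alpha_i$ of chiral superspace as $\theta_1,\dots,\theta_4$, and define

$$
u_a=\tfrac12\epsilon_{abc}\theta_b\theta_c+\theta_a\theta_4,\qquad
\tilde u_a=\tfrac12\epsilon_{abc}\theta_b\theta_c-\theta_a\theta_4,\qquad
\Theta=2\theta_1\theta_2\theta_3\theta_4 .
$$

Here $\mathbf u$ is a Lorentz triplet and $\tilde{\mathbf u}$ is an $SU(2)_R$ triplet. They obey $u_au_b=-\tilde u_a\tilde u_b=\delta_{ab}\Theta$ and $u_a\tilde u_b=0$. We normalise $\int d^4\theta=\partial_\theta^4$ by $\partial_\theta^4\Theta=1$. Let $\mathbf U$ be the Lorentz triplet of second $\theta$-derivatives, normalised so that

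$$
U_au_b=\delta_{ab},\qquad U_a\tilde u_b=0,\qquad U_a\Theta=u_a,\qquad U_aU_b=\delta_{ab}\,\partial_\theta^4 . \tag{3.1}
$$

The chiral field strength of the fluctuation $v$ is

$$
w=\delta\phi+\theta\,\delta\lambda+\mathbf u\cdot\delta\mathbf B+i\tilde{\mathbf u}\cdot\delta\mathbf D+\theta^3\partial\,\delta\bar\lambda-\tfrac12\Theta\,\Box\,\delta\bar\phi , \tag{3.2}
$$

where the fermionic terms are schematic. Its free action is $\frac1{2g^2}\int d^4y\,d^4\theta\,w^2$, and the supercharges $Q$ act as shifts of $\theta$.

At momentum $p$ with $z=p^2\neq0$, the sixteen components of $w$ are in one-to-one correspondence with the $8+8$ gauge invariant components of $v$. We may therefore treat $w(p,\theta)$ as unconstrained, with propagator $g^2$ times the identity. The triplets $\delta\bar{\mathbf B}$ and $\delta\mathbf B$ are related by an orthogonal transformation that depends on $p$. We define the unit vector $\mathbf n(p)$ by $\delta\bar B_3=\mathbf n\cdot\delta\mathbf B$.

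The Hessian $\mathcal H[V]$ of a gauge invariant functional is defined by writing its quadratic part as $\frac12\int d^4y\,d^4\theta\;w\mathcal Hw$. The background $V_0$ preserves translations, $Q$ and $SU(2)_R$, so

$$
\mathcal H[V_0]=h_0+\mathbf h\cdot\mathbf U+h_4\,\partial_\theta^4 . \tag{3.3}
$$

The scalars $h_0$ and $h_4$ depend on $p$ only through $z$, because the rotations preserving $V_0$ act transitively on directions. By (3.1), the bosonic part of the quadratic form is

$$
\tfrac12h_0\big(\delta\mathbf B^2+\delta\mathbf D^2+z\,\delta\phi\,\delta\bar\phi\big)
+\tfrac12z\,\delta\bar\phi\;\mathbf h\cdot\delta\mathbf B+\tfrac18z^2h_4\,\delta\bar\phi^2 . \tag{3.4}
$$

Comparing the $\delta\mathbf D^2$ term with (2.2), we see that the Hessian of $\Gamma_q$ satisfies

$$
h_0(0)=K_q . \tag{3.5}
$$

### 3.2 Supertraces

We need supertraces to second order in $\mathbf B$ and $\mathbf D$. These can be found from the operator in the background $V_0$ alone.

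Consider constant backgrounds with $\bar\lambda=0$ and fixed $\bar\phi$ and $f$. They are described by

$$
\mathcal W(\theta)=\phi+\theta\lambda+\mathbf u\cdot\mathbf B+i\tilde{\mathbf u}\cdot\mathbf D,
$$

and $Q$ acts within this family by shifting $\theta$. Let $O$ be a Hessian, or a power series in one, at fixed $p$. Supersymmetry implies that its kernel obeys

$$
O[\mathcal W](\theta+\epsilon,\theta'+\epsilon)=O[\mathcal W(\,\cdot+\epsilon)](\theta,\theta').
$$

Writing $o(\phi,\lambda,\mathbf B,\mathbf D)=O[\mathcal W](0,0)$, we get

$$
\operatorname{str}O=\int d^4\theta\;O[\mathcal W](\theta,\theta)=\int d^4\theta\;o\big(\mathcal W(\theta),\partial_\theta\mathcal W(\theta),\mathbf B,\mathbf D\big).
$$

Now set $\lambda=0$ and expand. Take a term with $j$ factors of $\mathcal W-\phi$, with $l$ factors of $\partial_\theta\mathcal W$, and with $r$ explicit factors of $\mathbf B$ or $\mathbf D$. It survives the integral only if $2j+l=4$, and it is then of order $2+l/2+r$ in $\mathbf B$ and $\mathbf D$. The leading term thus has $l=r=0$ and equals

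$$
\tfrac12(\mathbf B^2+\mathbf D^2)\,\partial_\phi^2\,o(\phi,0,0,0).
$$

In the background $V_0$, the operator $O$ has an expansion like (3.3). Only its $\partial_\theta^4$ term has a nonzero kernel at coincident points, so $o(\phi,0,0,0)$ is the coefficient $[O]_4$ of that term. After integrating over $p$, the contribution of $\frac12\operatorname{STr}O$ to $K$ is

$$
K_O=\frac1{32\pi^2}\int dz\;z\,\partial_\phi^2\,[O]_4 . \tag{3.6}
$$

### 3.3 The superconformal Ward identity

The self-dual field breaks $\bar Q$, and the mass breaks the special supersymmetry $\bar S$. However, a combination of the two survives. Similar deformed supersymmetries are known for self-dual graviphoton backgrounds [17].

Let $\bar\epsilon$ and $\bar\eta$ be the parameters of $\bar Q$ and $\bar S$. The only variation of $V_0$ that does not vanish trivially is that of $\bar\lambda$. It is a linear combination of $\bar B_{\dot\alpha\dot\beta}\bar\epsilon^{\dot\beta}_i$ and $\bar\phi\,\bar\eta_{\dot\alpha i}$, and so vanishes when

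$$
\bar\eta_{\dot\alpha i}=C_{\dot\alpha\dot\beta}\,\bar\epsilon^{\dot\beta}_i,\qquad
C_{\dot\alpha\dot\beta}\propto\bar B_{\dot\alpha\dot\beta}/\bar\phi .
$$

The matrix $C$ is symmetric and invertible.

These transformations act linearly on chiral superspace,

$$
\delta y^{\dot\alpha\alpha}\propto\bar\epsilon^{\dot\alpha i}\theta^\alpha_i,\qquad
\delta\theta^\alpha_i\propto\bar\eta_{\dot\alpha i}\,y^{\dot\alpha\alpha}.
$$

They preserve the measure, and $w$ transforms as a scalar, so the Hessian of a superconformal invariant commutes with them. Equivalently, as a function of $p$ and $\pi=\partial/\partial\theta$, it is invariant under the dual transformations

$$
\delta\pi^i_\alpha=p_{\alpha\dot\alpha}\,\bar\epsilon^{\dot\alpha i},\qquad
\delta p_{\alpha\dot\alpha}=\pi^i_\alpha\,C_{\dot\alpha\dot\beta}\,\bar\epsilon^{\dot\beta}_i , \tag{3.7}
$$

where numerical factors have been absorbed into $\bar\epsilon$ and $C$.

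An invariant function is determined by its value at $\pi=0$. Indeed, if this value vanishes, then the term of lowest order in $\pi$ must be invariant under all shifts $\delta\pi=p\bar\epsilon$. As $p$ is invertible, that term is zero.

To construct an invariant, consider $p_{\alpha\dot\alpha}p_{\beta\dot\beta}(C^{-1})^{\dot\alpha\dot\beta}$ and $\pi^i_\alpha\pi_{\beta i}$. The variation of each is a nonzero multiple of $\pi^i_{(\alpha}p_{\beta)\dot\beta}\bar\epsilon^{\dot\beta}_i$, so a linear combination of them is invariant. As triplets, they are proportional to $z\mathbf n$ and $\mathbf U$, and the combination is

$$
\mathbf M=z\,\mathbf n+\nu\,\mathbf U .
$$

Here $\nu$ is a number times $f/\bar\phi$. It is fixed by the classical transformations, and so is the same at every loop order. Using (3.1),

$$
\mathbf M^2=z^2+2\nu z\,\mathbf n\cdot\mathbf U+3\nu^2\partial_\theta^4,\qquad
\sqrt{\mathbf M^2}=z+\nu\,\mathbf n\cdot\mathbf U+\frac{\nu^2}{z}\,\partial_\theta^4 .
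$$

By uniqueness, $\mathcal H=h_0\big(\sqrt{\mathbf M^2}\big)$. A Taylor expansion then gives the Ward identities

$$
\mathbf h=\nu\,h_0'\,\mathbf n,\qquad h_4=\frac{\nu^2}{2z}\,(zh_0)'' . \tag{3.8}
$$

They hold for $\Gamma_q$ at every order $L\ge2$.

### 3.4 The one-loop Hessian

The Hessian $\mathcal H_1$ of $S_1$ is calculated directly in the appendix. With $\Pi(z)$ given by (A.3) and $\hat\Pi=\Pi+b\log z$, it has

$$
h_0=\Pi,\qquad \mathbf h=-\frac{4f}{\bar\phi}\,\hat\Pi'\,\mathbf n,\qquad
h_4=\frac{8f^2}{\bar\phi^2z}\,(z\hat\Pi)'' . \tag{3.9}
$$

The anomalous part of $S_1$ is local, so it can alter the kernels in (3.4) only by polynomials in $p$. These are the terms generated by $b\log z$. Comparing the non-polynomial part of the mixed kernel with (3.8), we find

$$
\nu=-\frac{4f}{\bar\phi},\qquad \nu^2\partial_\phi^2=4\,\partial_x^2 . \tag{3.10}
$$

The result for $h_4$ then gives a separate check of both the form and the normalisation of (3.8).

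## 4 The quenched effective action to all loops

Equation (2.5) is a Gaussian average with covariance $g^2$. Differentiating it cuts one propagator,

$$
\frac{\partial\Gamma_q}{\partial g^2}=\frac12\operatorname{STr}\mathcal H_q ,
$$

where $\mathcal H_q$ is the Hessian of $\Gamma_q$ itself. By (3.6),

$$
\frac{\partial K_q}{\partial g^2}=\frac1{32\pi^2}\int_0^\infty dz\;z\,\partial_\phi^2h_4 . \tag{4.1}
$$

This relation is derived in the regularised theory, whereas (3.8) holds once the regulator is removed. We must therefore check that nothing is left behind by momenta near the cut-off.

The Pauli–Villars fields are needed only for the matter loop, and we decouple them first. By (i), the subdivergences cancel. The behaviour at large $z$ then follows from power counting and the operator product expansion [18], uniformly in the cut-off and up to logarithms.

The kernel $z^2h_4$ has dimension two and the $U(1)_R$ charge of $\phi^2$. The only gauge invariant operator with this charge and dimension at most two is $\phi^2$ itself, and its coefficient does not depend on $f$. At $f=0$ the background and the regulator preserve $\bar Q$. This forbids a $\delta\bar\phi^2$ term, just as $Q$ forbids a $\delta\phi^2$ term in (3.4). The coefficient therefore vanishes, and $z^2h_4=O(1/z)$ up to logarithms. So (4.1) converges uniformly, and the regulator may be removed under the integral.

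We can now insert (3.8) for $L\ge2$ and (3.9) for $L=1$. The anomalous term $b\log z$ is annihilated by $\partial_\phi$, so both cases take the same form. Using (3.10),

$$
\frac{\partial K_q}{\partial g^2}=\frac1{16\pi^2}\int_0^\infty dz\;\partial_x^2\,(zh_0)''
=\frac1{16\pi^2}\Big[\partial_x^2\,(zh_0)'\Big]_0^\infty . \tag{4.2}
$$

The integrand is a total derivative, as also happens in calculations of supersymmetric beta functions [19].

Since $h_0$ is dimensionless, its background dependent part is $O(1/z)$ up to logarithms, and the upper limit gives zero. At the lower limit $h_0$ is analytic and (3.5) applies. We arrive at a closed equation,

$$
\frac{\partial K_q}{\partial\alpha}=-\frac1{4\pi}\,\frac{\partial^2K_q}{\partial x^2},\qquad K_q\big|_{\alpha=0}=b\,k(x). \tag{4.3}
$$

It has a unique solution as a power series in $\alpha$. For $n\ge1$, **the quenched contribution at $n+1$ loops is**

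$$
\boxed{\;K_q^{(n+1)}=\frac{1}{8\pi^2\,n!}\Big(-\frac\alpha{4\pi}\Big)^n\Big(\xi^{(2n+1)}(x)+\frac{(2n-1)!}{x^{2n}}\Big)\;} \tag{4.4}
$$

The pattern noticed in [5] thus continues to all orders for graphs with one matter loop.

By (2.4), the terms (4.4) are generated by

$$
K_q=\frac1{8\pi^2}\bigg[\log\frac{\mu^2}{m^2}+\int_0^\infty ds\,\Big(\frac{s\,e^{-\alpha s^2/\pi}}{\sinh^2s}-\frac1s\Big)e^{-2xs}\bigg]. \tag{4.5}
$$

For $x>0$ this is the Borel sum of the loop expansion. Indeed, the Borel transform replaces $e^{-\alpha s^2/\pi}$ by $J_0(2s\sqrt{t/\pi})$, which is bounded for $t>0$.

In the notation of (2.3), with $N=1$, the result (4.4) reads

$$
\Gamma^{(n+1)}_{\rm SD}=-\frac1{(4\pi)^2\,n!}\Big(\frac{-e^2}{2(4\pi)^2}\Big)^n\int d^8z\,\frac{W^2\bar W^2}{m^4}\,x^2k^{(2n)}(x). \tag{4.6}
$$

For $n=1$, the coefficient of $W^2\bar W^2/m^4$ is $\frac{e^2}{2(4\pi)^4}\big(1+x^2\xi'''(x)\big)$. This agrees exactly with the two-loop supergraph result of [5, 7], which was not used in the derivation.

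## 5 Three-loop Euler–Heisenberg effective action

### 5.1 Ring diagrams

The ring graphs sum to $\frac12\operatorname{STr}\log(g^{-2}+N\mathcal H_1)$, understood as a power series in $g^2$. Define

$$
h(z)=\frac1{g^2}+N\Pi(z),\qquad \beta=Nb,\qquad \rho=Nz\hat\Pi'=zh'+\beta .
$$

From (3.1) and (3.9),

$$
\big[\log(g^{-2}+N\mathcal H_1)\big]_4=\frac{\nu^2}{2z}\Big(\frac{\rho'}h+\frac \rho{zh}-\frac{\rho^2}{zh^2}\Big). \tag{5.1}
$$

Substituting $h'=(\rho-\beta)/z$ verifies the identity

$$
\frac{\rho'}h+\frac \rho{zh}-\frac{\rho^2}{zh^2}
=\Big(\frac{\rho+\beta}h+\log h\Big)'+\frac1z\Big(\frac\beta h-\frac{\beta^2}{h^2}\Big).
$$

The last term is singular at $z=0$. All massless lines in a ring carry the same momentum, so we impose the infrared cut-off $z>z_0$. This respects (3.6), which holds at each $p$. Terms that vanish as $z_0\to0$ are dropped.

At the lower limit $\rho\to\beta$, and at the upper limit the boundary term does not depend on $x$. Equation (3.6) then gives

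$$
K_{\rm ring}=\frac1{16\pi^2}\bigg[-\partial_x^2\Big(\log h(0)+\frac{2\beta}{h(0)}\Big)
+\int_{z_0}^\infty\frac{dz}z\;\partial_x^2\Big(\frac\beta{h}-\frac{\beta^2}{h^2}\Big)\bigg], \tag{5.2}
$$

where $h(0)=g^{-2}+\beta k(x)$. This determines the coefficient of $N^{L-1}$ at every order $L\ge2$. Its first term is $-g^2\beta k''/16\pi^2$, which is again the two-loop result.

### 5.2 Three loops

The term of order $g^4$ in (5.2) is

$$
K_{\rm ring}^{(3)}=\frac{N^2\alpha^2}{64\pi^4}\bigg[\partial_x^2\Big(\frac{k^2}2+2k\Big)-\frac1b\int_{z_0}^\infty\frac{dz}z\,\partial_x^2\Pi(z)\bigg]. \tag{5.3}
$$

Insert (A.3) and rescale the propertimes $s,t$ by $1/f$. For small $z_0$, the $z$-integral gives

$$
-\gamma-\log\frac{z_0}f-\log\frac{\sinh s\,\sinh t}{\sinh(s+t)},
$$

where $\gamma$ is the Euler–Mascheroni constant. At fixed $T=s+t$, the remaining integral over $s$ is

$$
\ell(T)=\int_0^Tds\,\log\frac{\sinh s\,\sinh(T-s)}{\sinh T}
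=T^2-T\log(4\sinh T)+\operatorname{Li}_2(e^{-2T})-\frac{\pi^2}6 . \tag{5.4}
$$

Adding the quenched term from (4.4), **the complete three-loop self-dual sector is**

$$
\boxed{\;\begin{aligned}
K^{(3)}={}&\frac{N\alpha^2}{256\pi^4}\Big(\xi^{(5)}(x)+\frac6{x^4}\Big)\\
&+\frac{N^2\alpha^2}{64\pi^4}\bigg[k'^2+k''\Big(k+2+\gamma+\log\frac{z_0}f\Big)
+4\int_0^\infty dT\,\frac{T^2\,\ell(T)}{\sinh^2T}\,e^{-2xT}\bigg]
\end{aligned}\;} \tag{5.5}
$$

The theory considered in [4, 5, 7] is the case $N=1$.

### 5.3 Renormalisation

The explicit dependence of (5.5) on $\mu$ comes from the undifferentiated $k$,

$$
\frac{\partial K^{(3)}}{\partial\log\mu^2}=\frac{N^2\alpha^2}{64\pi^4}\,k'' .
$$

The coupling runs as $d\alpha/d\log\mu^2=N\alpha^2/2\pi$. Inserting this into $K^{(2)}=-N\alpha k''/32\pi^3$ cancels the term above, as it must. There is no mass renormalisation, because $m$ is the BPS mass.

The term $\log z_0$ is a true infrared singularity, which first appears at three loops. It comes from two massless scalars exchanged between the one-loop vertices

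$$
\tfrac14(\mathbf B^2+\mathbf D^2)\,\partial_\phi^2K^{(1)}\,\delta\phi^2
\qquad\text{and}\qquad
\frac{Nbf^2}{\bar\phi^2}\,\delta\bar\phi^2 .
$$

With the propagator $\langle\delta\phi\,\delta\bar\phi\rangle=2g^2/z$, this graph contributes $-\frac{N^2\alpha^2}{64\pi^4}k''\int_{z_0}dz/z$ to $K$, in agreement with (5.5).

For weak fields, $\ell(T)\approx T\log T-2T$, and the square bracket in (5.5) becomes $x^{-2}\big(2+\log(\mu^2z_0/m^4)\big)$ at leading order. This is the whole three-loop $F^4$ term, since the quenched graphs start at $x^{-4}$.

## 6 Weak and strong field limits

### 6.1 Weak field coefficients

Insert the series

$$
\frac{s^2}{\sinh^2s}=2\sum_{l\ge0}(-1)^l(2l-1)\,\zeta(2l)\Big(\frac s\pi\Big)^{2l}
$$

into (4.5). This gives the asymptotic expansion $K_q\sim b\big[\log(\mu^2/m^2)+\sum_{n\ge1}c_n(\alpha)\,x^{-2n}\big]$, with

$$
c_n(\alpha)=(-1)^n\,\frac{2\,(2n-1)!}{(2\pi)^{2n}}\sum_{j=0}^n(2n-2j-1)\,\zeta(2n-2j)\,\frac{(\pi\alpha)^j}{j!}. \tag{6.1}
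$$

The first two coefficients are

$$
c_1=-\frac1{12}\Big(1+3\frac\alpha\pi\Big),\qquad
c_2=\frac1{40}\Big(1+5\frac\alpha\pi+\frac{15}2\frac{\alpha^2}{\pi^2}\Big).
$$

So the quenched coefficient of $\mathbf B^2\bar{\mathbf B}^{2n}$ is a polynomial in $\alpha/\pi$ with rational coefficients, and receives no corrections beyond $n+1$ loops. Convergence in $\alpha$ and rationality have both been conjectured for the corresponding coefficients of quenched QED [20].

### 6.2 Exponentiation

In the ratio $c_n(\alpha)/c_n(0)$, the term $(\pi\alpha)^j/j!$ has the weight

$$
\frac{(2n-2j-1)\,\zeta(2n-2j)}{(2n-1)\,\zeta(2n)} .
$$

These weights lie between $0$ and $\zeta(2)$, and tend to one at fixed $j$. By dominated convergence,

$$
\lim_{n\to\infty}\frac{c_n(\alpha)}{c_n(0)}=e^{\pi\alpha}. \tag{6.2}
$$

This is the exponentiation conjecture in the large-order form used to test it [10].

The imaginary part can also be found directly. Following [3], continue to $f=iE$. At each loop order, the function multiplying $e^{-2xs}$ in (4.5) is odd in $s$. The imaginary part can then be written as an integral over the whole real line, and closing the contour picks up the double poles at $s=i\pi j$. Order by order in $\alpha$,

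$$
\operatorname{Im}K_q=\frac1{8\pi}\sum_{j=1}^\infty\Big(1+2\pi\alpha j^2-\frac{\pi jm^2}E\Big)\exp\Big(-\frac{\pi jm^2}E+\pi\alpha j^2\Big). \tag{6.3}
$$

In a weak field, the leading term is the one-loop result times $e^{\pi\alpha}$, as predicted in [8, 9]. The $j$th exponent follows from its one-loop value by the shift $m^2\to m^2-\alpha jE$, which is of the type proposed in [9].

### 6.3 Strong fields

For $n\ge1$, the quenched terms have finite limits as $x\to0$. From (4.5),

$$
K_q^{(n+1)}\Big|_{x=0}=\frac1{8\pi^2}\Big(-\frac\alpha{4\pi}\Big)^n\frac{(2n+1)!}{n!}\,\zeta(2n+1). \tag{6.4}
$$

The absence of logarithms agrees with the one-loop exactness of the beta function.

## 7 Conclusion

In $\mathcal N=2$ SQED, adding a vector multiplet line to the quenched graphs acts on the self-dual sector as a second derivative with respect to $x$. This determined these graphs to all orders and showed that they exponentiate. Together with the ring graphs, it gave the complete sector at three loops. The ring graph brings in terms quadratic in $\xi$, a dilogarithmic integral and an infrared logarithm.

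### Outlook

From four loops onwards, the coefficients of $N^2,\dots,N^{L-2}$ remain unknown. Calculating them by this method would require the Ward identity with the anomaly inserted into loops. The argument uses the full $\mathcal N=2$ superconformal algebra, so it does not settle the exponentiation conjecture for $\mathcal N=1$ SQED or for ordinary QED.

The result (4.5) can also be written as

$$
K_q=\frac b{\sqrt\alpha}\int_{-\infty}^\infty da\;e^{-\pi a^2/\alpha}\,k(x+ia),\qquad
k(x)=\log\frac{\mu^2}{2f}-\partial_x^2\log G(1+x),
$$

where $G$ is the Barnes function. The same Gaussian weight and the same special function occur in Pestun's partition function on the four-sphere [21]. This suggests that localisation could determine the self-dual sector of non-abelian superconformal theories.

## Appendix A: The one-loop kernels

For constant $\phi$ and vanishing gauginos, squaring the Dirac operator gives

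$$
S_1=\operatorname{Tr}\log(\Delta+\phi\bar\phi+i\mathbf D\cdot\boldsymbol\sigma)-\operatorname{Tr}\log(\Delta+\phi\bar\phi+\bar{\mathbf B}\cdot\boldsymbol\sigma), \tag{A.1}
$$

with $A$, $\bar\phi$ and $\mathbf D$ arbitrary. By (3.4), it is enough to find the terms

$$
\tfrac12\Pi\,\delta\mathbf D^2+Y\,\delta\bar\phi\,\delta\bar B_3+\tfrac12X\,\delta\bar\phi^2 ,
$$

from which $h_0=\Pi$, $\mathbf h=2Y\mathbf n/z$ and $h_4=4X/z^2$.

In the gauge $A_\mu=-\frac12F_{\mu\nu}y^\nu$, the propagators $G_\kappa=(\Delta+m^2+2\kappa f)^{-1}$, with $\kappa=0,\pm1$, are

$$
G_\kappa(y,0)=\int_0^\infty ds\,\Big(\frac f{4\pi\sinh fs}\Big)^2e^{-(m^2+2\kappa f)s-\frac14fy^2\coth fs}.
$$

For two propertimes $s$ and $t$, define

$$
T=s+t,\qquad \tau=\frac{\sinh fs\,\sinh ft}{f\sinh fT},\qquad
\chi=\frac{f\cosh f(s-t)}{\sinh fT},\qquad \mathcal E=e^{-m^2T-z\tau}.
$$

Below, $\int$ without a measure means $\int_0^\infty ds\,dt$. The product of two heat kernels is proportional to $e^{-y^2/4\tau}$, and the Fourier transform of $G_\kappa^2$ is

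$$
\frac{bf^2}2\int\frac{e^{-2\kappa fT}\,\mathcal E}{\sinh^2fT}. \tag{A.2}
$$

Expanding (A.1) shows that $\Pi$ is the transform of $2G_0^2$, and that $X$ is the transform of $\phi^2(G_+^2+G_-^2-2G_0^2)$. With $\delta\bar\phi$ placed at the origin, the mixed term is

$$
\phi\,\delta\bar\phi\int d^4y\,\Big[2A\cdot\delta A\,(G_+^2+G_-^2-2G_0^2)+\delta\bar B_3\,(G_+^2-G_-^2)\Big].
$$

Integration by parts against the Gaussian replaces $2A\cdot\delta A$ by $2f\tau\,\delta\bar B_3$. Using $8f\tau-4\coth fT=-4\chi/f$, we obtain

$$
\Pi=bf^2\int\frac{\mathcal E}{\sinh^2fT},\qquad
Y=-2b\phi f\int\chi\,\mathcal E,\qquad
X=2b\phi^2f^2\int\mathcal E . \tag{A.3}
$$

The constant divergence of $\Pi$ is absorbed into $g^2$, which leaves $\Pi(0)=b\,k(x)$.

To relate the three kernels, introduce the vector fields

$$
R=\frac{f\,(\sinh2fs\;\partial_s+\sinh2ft\;\partial_t)}{2\sinh^2fT},\qquad
Z=\frac{\sinh fs\cosh ft\;\partial_s+\cosh fs\sinh ft\;\partial_t}{\sinh fT}.
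$$

From $\partial_s\tau=\sinh^2ft/\sinh^2fT$ and its image under $s\leftrightarrow t$, we find

$$
\begin{aligned}
RT&=\chi, & R\tau&=\frac{f^2\tau}{\sinh^2fT}, & \operatorname{div}R&=0,\\
ZT&=1, & Z\tau&=\chi\tau, & \operatorname{div}Z&=\chi .
\end{aligned}
$$

Both fields are tangent to the axes. Near the origin, $Z$ is bounded, while $R\approx(s\partial_s+t\partial_t)/T^2$ has unit flux. The divergence theorem, applied to $\mathcal ER$ and $\mathcal EZ$, therefore gives

$$
m^2\int\chi\,\mathcal E=1+\frac{z\Pi'}b=\frac{z\hat\Pi'}b,\qquad
m^2\int\mathcal E=\partial_z\Big(z\int\chi\,\mathcal E\Big).
$$

Substituting into (A.3),

$$
Y=-\frac{2f}{\bar\phi}\,z\hat\Pi',\qquad X=\frac{2f^2}{\bar\phi^2}\,z\,(z\hat\Pi)'',
$$

which is (3.9).
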